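\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nrm}{\mathrm{N}}
\newcommand{\Nbf}{\mathbf{N}}
\newcommand{\Mbf}{\mathbf{M}}
\newcommand{\Fbf}{\mathbf{F}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dscr}{\mathscr{D}}
\newcommand{\Lscr}{\mathscr{L}}
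\newcommand{\one}{\mathbf{1}}
\newcommand{\bbb}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\title[Transport of currents by one-sided Osgood fields]{Sharp uniqueness for the transport of normal currents\\ by one-sided Osgood vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that normal solutions of the Geometric Transport Equation are unique, in every dimension and codimension, when the driving field is Borel and satisfies a one-sided Osgood condition. For one-sided Lipschitz fields that admit a flow we also obtain existence. Both thresholds are optimal. In particular, for every concave non-Osgood modulus we construct a continuous field with that modulus whose integral curves are unique, but which admits a nontrivial solution with zero initial datum and bounded normal mass. For signed measures this answers a question of Bonicatto and Gusev in the negative.
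\end{abstract}

\maketitle

\section{Introduction}

A family of $k$-currents $T_t$ in $\R^d$, carried by a Borel vector field $b:[0,1]\times\R^d\to\R^d$, evolves according to the Geometric Transport Equation
\begin{equation}\label{GTE}\tag{GTE}
\frac{\dd}{\dd t}T_t+\Lcal_{b_t}T_t=0,\qquad \Lcal_{b_t}T:=-b_t\wedge\partial T-\partial(b_t\wedge T),
\end{equation}
where $b_t=b(t,\cdot)$; see \cite{BDR}. In the class $\Nrm_k(\R^d)$ of normal currents, the case $k=0$ is the continuity equation for signed measures and the case $k=d$ is the transport equation for $BV$ functions.

Bonicatto, Del Nin and Rindler \cite{BDRL} proved that the Cauchy problem is well posed for autonomous Lipschitz fields. Bonicatto and Del Nin \cite{BD} then treated all fields with
\begin{equation}\label{L}\tag{L}
\int_0^1\big(\|b_t\|_{\infty}+\Lip(b_t)\big)\,\dd t<\infty,
\end{equation}
showing that the pushforward of the initial datum by the flow is the only solution in $L^\infty([0,1];\Nrm_k(\R^d))$. As far as we know, this is the best available result for general $k$.

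More is known for $k=0$. After the work of Bahouri and Chemin \cite{BC} on log-Lipschitz fields, Ambrosio and Bernard \cite{AB} proved uniqueness under a \emph{two-sided} Osgood condition; see also \cite{CJMO}. Their proof decomposes the solution into curves that may run backwards in time, and so it uses both sides of the bound. Scalar equations with one-sided Lipschitz fields are studied in \cite{BJ,BJM,LS}. For divergence-free fields, \cite{DF} treats bounded densities under an $L^p$ Osgood condition and \cite{CK} shows the sharpness of the Osgood criterion.

Here we work under the classical condition for forward uniqueness of integral curves. By a \emph{modulus} we mean a continuous nondecreasing function $\rho:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. It is \emph{Osgood} if $\int_0^1\dd r/\rho(r)=\infty$. We assume that, for an Osgood modulus $\rho$ and a nonnegative $a\in L^1(0,1)$,
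\begin{equation}\label{O}\tag{O}
(b_t(x)-b_t(y))\cdot(x-y)\le a(t)\,|x-y|\,\rho(|x-y|)\qquad\text{for all }t,x,y.
\end{equation}
Such fields may be discontinuous and unbounded. An example is the sum of a log-Lipschitz field and any Borel selection of $-\partial V$, with $V:\R^d\to\R$ convex. We say that $b$ \emph{admits a flow} if an integral curve $[0,1]\ni t\mapsto\Phi_t(x)$ starts from every $x\in\R^d$. Our main result is the following (see Theorem \ref{thm:uniqueness}, which also contains a stability estimate). We write $\Nbf(T)=\Mbf(T)+\Mbf(\partial T)$.

\begin{thmA}
Let $b$ be a Borel vector field satisfying \eqref{O}, let $0\le k\le d$ and let $\bar T\in\Nrm_k(\R^d)$. Then \eqref{GTE} has at most one solution with $T_0=\bar T$ and $\int_0^1(1+a(t))\Nbf(T_t)\,\dd t<\infty$. In particular it has at most one in $L^\infty([0,1];\Nrm_k(\R^d))$.

If $b$ admits a flow, then at every time at which this solution is normal it is the flat limit of $\Theta^j_*\bar T$, for suitable smooth maps $\Theta^j$ converging to $\Phi_t$ locally uniformly.
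\end{thmA}

To our knowledge Theorem A is new even for $k=0$. For the linear modulus we also have existence, and the weight $a$ can be removed from the uniqueness class (Theorems \ref{thm:existence} and \ref{thm:uniqueness}).

\begin{thmB}
Let $b$ satisfy \eqref{O} with $\rho(r)=r$, and let $|b_t(x)|\le a(t)$ for all $t,x$. Assume that $b$ admits a flow, which is automatic if every $b_t$ is continuous. Then for every $\bar T\in\Nrm_k(\R^d)$ the family $T_t=(\Phi_t)_*\bar T$ belongs to $L^\infty([0,1];\Nrm_k(\R^d))$, and it is the only weak solution of \eqref{GTE} starting from $\bar T$.
\end{thmB}

Fields satisfying \eqref{L} meet these assumptions, so Theorem B contains the main theorem of \cite{BD}.

One would like to go further and replace \eqref{O} by the mere uniqueness of integral curves. For $k=0$, Ambrosio and Bernard \cite{AB} asked whether a flow of homeomorphisms is enough; see also \cite{Ber}. Bonicatto and Gusev \cite{BG} found discontinuous counterexamples and proved that the answer is positive for continuous autonomous fields on the line. They asked whether it is positive for all continuous fields. We show that it is not, and that a unique flow does not allow any weakening of the Osgood condition (Theorems \ref{thm:nonuniqueness} and \ref{thm:nonexistence}).

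\begin{thmC}
Let $\rho$ be a concave modulus.
\begin{enumerate}
\item Suppose that $\rho$ is not Osgood, $d\ge1$ and $0\le k\le d$. Then there is a bounded continuous field with $|b_t(x)-b_t(y)|\le\rho(|x-y|)$, having exactly one integral curve through each point of space-time, for which \eqref{GTE} has a nonzero solution in $L^\infty([0,1];\Nrm_k(\R^d))$ with $T_0=0$.
\item Suppose that $\rho(r)/r\to\infty$ as $r\to0$, $d\ge2$ and $1\le k\le d$. Then there are a bounded, autonomous, divergence-free field with modulus $\rho$ and a normal $k$-current from which no weak solution starts.
\end{enumerate}
\end{thmC}

Thus, among concave moduli, uniqueness holds exactly for the Osgood ones. For $d\ge2$ and $k\ge1$, existence holds exactly for the Lipschitz ones.

The proofs in \cite{BDRL,BD} differentiate the flow along the decomposability bundle. Under \eqref{O} the flow need not be Lipschitz or invertible, and there is no rate of convergence for the mollifications of $b$. We use a substitute for the flow. On a time interval of length about $\ell/\rho(\ell)$ we build a map with Lipschitz constant $4\sqrt d$ whose derivative along $(1,b)$ is of order $\rho(\ell)$. This is done one coordinate at a time, by alternating an implicit Euler step with McShane's extension formula. Composing such maps costs a fixed factor at each step, and the Osgood condition allows us to absorb this loss by decreasing $\ell$.

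The use of McShane's formula to produce test functions that are almost constant along trajectories is due to Caravenna and Crippa \cite{CC}, who work with Sobolev fields and a different construction. Our estimates in the flat norm play the role of the Kantorovich--Rubinstein estimates of \cite{Seis,CJMO}. Discontinuities of $b$ are handled by a variant of Minty's trick \cite{Minty}.

Section \ref{sec:prelim} collects notation and preliminary lemmas, and Section \ref{sec:integrals} constructs the substitute for the flow. Existence is proved in Section \ref{sec:existence} and uniqueness in Section \ref{sec:uniqueness}. Sections \ref{sec:nonuniq} and \ref{sec:nonex} contain the two counterexamples.

\section{Preliminaries and notation}\label{sec:prelim}

We denote by $B_R$ the closed ball of radius $R$ centred at $0$, and by $\phi_\sigma$ a smooth, even, nonnegative mollifier supported in $B_\sigma$. Constants $C_d$ depend only on $d$. For currents we follow \cite{Fed}, except that normal currents need not have compact support. Multivectors and forms are measured by mass and comass, and $i_v$ is the contraction with a vector $v$.

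\subsection{Flat norm and pushforwards}
The flat norm of a $k$-current is
\[
\Fbf(T):=\sup\{\langle T,\omega\rangle:\ \omega\in\Dscr^k(\R^d),\ \|\omega\|_\infty\le1,\ \|d\omega\|_\infty\le1\}.
\]
If $T$ is normal, a cutoff argument shows that compact support may be replaced by boundedness of $\omega$ and $d\omega$, both here and in the identity $\langle\partial T,\omega\rangle=\langle T,d\omega\rangle$. Hence, if $\Theta:\R^d\to\R^d$ is smooth and $\Lambda$-Lipschitz with $\Lambda\ge1$, the formula $\langle\Theta_*T,\omega\rangle:=\langle T,\Theta^*\omega\rangle$ defines a normal current, and
\begin{equation}\label{eq:flatpush}
\Fbf(\Theta_*T)\le\Lambda^d\,\Fbf(T).
\end{equation}
For a Lipschitz map $H$ one sets $H_*T:=\lim_{\sigma\to0}(H*\phi_\sigma)_*T$; this operation commutes with $\partial$. We need the following form of the weak continuity of Jacobians on normal currents (compare \cite[4.1.14]{Fed} and \cite{AK}).

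\begin{lemma}\label{lem:jac}
Let $S$ be a normal $p$-current. To each Lipschitz map $H:\R^d\to\R^d$ one can associate a $p$-vector field $\tau^S_H\in L^\infty(\|S\|)$, bounded by $\Lip(H)^p$, in such a way that:
\begin{enumerate}
\item $\tau_H^S=\bigwedge^pDH[\vec S]$ if $H$ is smooth;
\item if $H_j\to H$ uniformly with bounded Lipschitz constants, then $\tau^S_{H_j}\to\tau^S_H$ weakly$^*$;
\item $\langle H_*S,\alpha\rangle=\int\langle\tau^S_H,\alpha\circ H\rangle\,\dd\|S\|$ for every bounded Borel $p$-form $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H,H'$ be smooth and $\Lambda$-Lipschitz, let $f\in C_c^\infty(\R^d)$ and let $dx_I$ be a coordinate $p$-form. The difference $\langle S,fH^*dx_I\rangle-\langle S,fH'^*dx_I\rangle$ is a sum of $p$ terms
\[
\langle S,f\,du\wedge\xi\rangle=\langle\partial S,fu\,\xi\rangle-\langle S,u\,df\wedge\xi\rangle,
\]
where $u$ is a component of $H-H'$ and $\xi$ is a closed form bounded by $\Lambda^{p-1}$. It is therefore at most $C(f,S,\Lambda)\|H-H'\|_\infty$. Since $C_c^\infty$ is dense in $L^1(\|S\|)$, for Lipschitz $H$ the fields $\tau^S_{H*\phi_\sigma}$ have a weak$^*$ limit $\tau^S_H$. The estimate passes to the limit and gives (2). For test forms, (3) is the definition of $H_*S$. It extends to Borel forms because both sides are finite measures.
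\end{proof}

Given a smooth map $H$, a map $W:\R^d\to\R^d$ and a $p$-form $\omega$, we define the $(p-1)$-form
\[
(H^*_W\omega)(x)[v_1,\dots,v_{p-1}]:=\omega(H(x))[W(x),DH(x)v_1,\dots,DH(x)v_{p-1}],
\]
with $H_W^*\omega=0$ if $p=0$. Then $i_vH^*\omega=H^*_{DH\,v}\omega$. For a smooth family of maps $\Psi=\Psi_t$ with time derivative $\dot\Psi$, Cartan's formula reads
\begin{equation}\label{eq:cartan}
\partial_t(\Psi^*\omega)=\Psi^*_{\dot\Psi}d\omega+d(\Psi^*_{\dot\Psi}\omega).
\end{equation}

\subsection{Weak solutions}

\begin{definition}\label{def:sol}
A \emph{weak solution} of \eqref{GTE} is a weakly$^*$ continuous family $(T_t)_{t\in[0,1]}$ of $k$-currents, normal for $t=0$ and for a.e.\ $t$, with the following two properties. The measure $\mu^T:=\Lscr^1(\dd t)\otimes(\|T_t\|+\|\partial T_t\|)$ satisfies $\int(1+|b|)\,\dd\mu^T<\infty$, and for all $t\in[0,1]$ and $\omega\in\Dscr^k(\R^d)$
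\begin{equation}\label{eq:weak}
\langle T_t,\omega\rangle-\langle T_0,\omega\rangle=\int_0^t\langle T_r,i_{b_r}d\omega\rangle+\langle\partial T_r,i_{b_r}\omega\rangle\,\dd r.
\end{equation}
\end{definition}

This is the distributional formulation of \cite{BDR,BD}, written for the continuous representative. We use the same definition on other time intervals. Testing with exact forms shows that the boundary of a solution is a solution. If $\alpha_r$ is a $k$-form which is smooth and compactly supported on $[s,t]\times\R^d$, then
\begin{equation}\label{eq:weak2}
\langle T_t,\alpha_t\rangle-\langle T_s,\alpha_s\rangle=\int_s^t\langle T_r,\partial_r\alpha_r+i_{b_r}d\alpha_r\rangle+\langle\partial T_r,i_{b_r}\alpha_r\rangle\,\dd r.
\end{equation}
Indeed, for $\alpha_r=\psi(r)\omega$ this is the product rule, and sums of such forms are dense.

We call a map $\Psi:[s,t]\times\R^d\to\R^d$ \emph{admissible} if it is smooth on $[s_j,s_{j+1}]\times\R^d$ for each interval of a finite partition of $[s,t]$, and
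\[
\Psi_t=\id,\qquad\Lip(\Psi_r)\le4\sqrt d\quad\text{for all }r\in[s,t].
\]

\begin{lemma}\label{lem:test}
Let $T$ be a weak solution for a Borel field $b$, with $T_s$ and $T_t$ normal. Then for every $R\ge1$ and every admissible $\Psi$
\[
\Fbf\big(T_t-(\Psi_s)_*T_s\big)\le C_d\int_{[s,t]\times B_R}|\dot\Psi+D\Psi\,b|\,\dd\mu^T+e(R),
\]
where $e(R)$ does not depend on $\Psi$ and tends to $0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Let $\omega$ be a test form with $\|\omega\|_\infty,\|d\omega\|_\infty\le1$. Let $\chi:\R^d\to[0,1]$ be smooth, supported in $B_R$ and equal to $1$ on $B_{R/2}$, with $|\nabla\chi|\le3/R$. Put $\alpha_r:=\chi\Psi_r^*\omega$ and $V:=D\Psi\,b$. By \eqref{eq:cartan},
\begin{align*}
\partial_r\alpha&=\chi\Psi^*_{\dot\Psi}d\omega-d\chi\wedge\Psi^*_{\dot\Psi}\omega+d(\chi\Psi^*_{\dot\Psi}\omega),\\
i_bd\alpha&=\chi\Psi^*_Vd\omega-d\chi\wedge\Psi^*_V\omega+(b\cdot\nabla\chi)\Psi^*\omega,\qquad i_b\alpha=\chi\Psi_V^*\omega.
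\end{align*}
We apply \eqref{eq:weak2} on each interval of the partition and sum. With $W:=\dot\Psi+V$, we get
\[
\langle T_t,\chi\omega\rangle-\langle T_s,\chi\Psi_s^*\omega\rangle=\int_s^t\big\langle T_r,\chi\Psi^*_Wd\omega-d\chi\wedge\Psi^*_W\omega+(b\cdot\nabla\chi)\Psi^*\omega\big\rangle+\langle\partial T_r,\chi\Psi^*_W\omega\rangle\,\dd r.
\]
The forms containing $W$ are bounded by $C_d|W|\one_{B_R}$. The claim follows with
\[
e(R):=\frac{C_d}R\int|b|\,\dd\mu^T+C_d(\|T_s\|+\|T_t\|)(\R^d\setminus B_{R/2}).\qedhere
\]
\end{proof}

\subsection{The one-sided condition and flows}\label{sub:flows}
Under \eqref{O}, the distance $\delta(t)$ between two integral curves satisfies $\delta'\le a\rho(\delta)$. Hence, if $b$ admits a flow, the flow is unique and each $\Phi_t$ is uniformly continuous. If $\rho(r)=r$, then $\Lip(\Phi_t)\le\exp\|a\|_{L^1}$. If every $b_t$ is continuous and $|b_t|\le a(t)$, then $b$ admits a flow by Carath\'eodory's existence theorem.

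\begin{lemma}\label{lem:onesided}
Let $v:\R^d\to\R^d$ satisfy $(v(x)-v(y))\cdot(x-y)\le|x-y|\rho(|x-y|)$ for all $x,y$. Then for all $\ell,R>0$:
\begin{enumerate}
\item $(v(x)-v(y))\cdot(x-y)\le\rho(\ell)\big(|x-y|+|x-y|^2/\ell\big)$ for all $x,y$;
\item $\sup_{B_R}|v|\le C(d,\rho,R)\big(1+\max_{i,\pm}|v(\pm2\sqrt dRe_i)|\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), divide the segment from $y$ to $x$ into at most $1+|x-y|/\ell$ pieces of length at most $\ell$. On each piece the component of $v$ along the segment increases by at most $\rho(\ell)$. For (2), given $x\in B_R$, choose $y=\pm2\sqrt dRe_i$ with $-v(x)\cdot y\ge2R|v(x)|$. Then
\[
R|v(x)|\le v(x)\cdot(x-y)\le|x-y|\big(|v(y)|+\rho(|x-y|)\big).\qedhere
\]
\end{proof}

\section{Almost first integrals for one-sided fields}\label{sec:integrals}

In view of Lemma \ref{lem:test}, we look for admissible maps for which $\dot\Psi+D\Psi\,b$ is small. We first replace $b$ by a Lipschitz field with a comparable one-sided bound. We then construct $\Psi$ with estimates that depend on this bound only.

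\subsection{Approximation of the vector field}
The measure $\mu^T$ may charge the discontinuity set of $b$, so the mollifications of $b$ need not converge to $b$ in $L^1(\mu^T)$. Convex combinations of shifted mollifications do.

\begin{proposition}[Approximation with Lipschitz fields]\label{prop:approx}
Let $I$ be a compact interval and let $b:I\times\R^d\to\R^d$ be a Borel field satisfying \eqref{O} with $a\equiv1$. Let $\ell,R>0$. Let $\mu$ be a finite measure on $I\times B_R$ with absolutely continuous time marginal, such that $b\in L^1(\mu)$. Then $b$ is a limit in $L^1(\mu)$ of Lipschitz maps $c:I\times B_R\to\R^d$ satisfying
\begin{equation}\label{eq:c}
(c_t(x)-c_t(y))\cdot(x-y)\le2\rho(\ell)\big(|x-y|+|x-y|^2/\ell\big)\qquad\text{for }t\in I,\ x,y\in B_R.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1.} By Lemma \ref{lem:onesided}(2), $\sup_{B_{R+2}}|b_t|$ is bounded by a finite Borel function of $t$. Replace $b_t$ by $0$ whenever this function exceeds $M$. This preserves \eqref{O}, and the modified fields converge to $b$ in $L^1(\mu)$ as $M\to\infty$. So we may assume $|b|\le M$ on $I\times B_{R+2}$. We set $b_t=0$ for $t\notin I$.

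Let $\Ccal$ be the closure in $L^1(\mu)$ of the convex set of Lipschitz maps that satisfy \eqref{eq:c} and $|c|\le M$. Suppose that $b\notin\Ccal$. By the Hahn--Banach theorem there are $\delta>0$ and a Borel field $p$ with $|p|\le1$ such that
\begin{equation}\label{eq:HB}
\int(c-b)\cdot p\,\dd\mu\ge\delta\qquad\text{for all }c\in\Ccal.
\end{equation}
Since $|c-b|\le2M$, after halving $\delta$ we may assume that $p$ is smooth. Let $P$ be its Lipschitz constant on $I\times B_R$.

\emph{Step 2.} For $\lambda\in(0,1/2)$ define
\[
c^\lambda_t(x):=(b_t*\phi_{\lambda^2})(\xi_t(x)),\qquad\xi_t(x):=x+\lambda p_t(x).
\]
We claim that $c^\lambda\in\Ccal$ for small $\lambda$. Let $c=c^{\lambda,\kappa}$ be given by the same formula, with $b$ first mollified in time at scale $\kappa$. This map is Lipschitz and bounded by $M$. The inequality of Lemma \ref{lem:onesided}(1) is preserved by mollification. Writing $x-y=\xi_t(x)-\xi_t(y)-\lambda(p_t(x)-p_t(y))$, we thus find
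\[
(c_t(x)-c_t(y))\cdot(x-y)\le(1+\lambda P)^2\rho(\ell)\big(|x-y|+|x-y|^2/\ell\big)+2M\lambda P|x-y|.
\]
This gives \eqref{eq:c} for $\lambda$ small, independently of $\kappa$. As $\kappa\to0$ we have $c_t^{\lambda,\kappa}\to c_t^\lambda$ everywhere on $B_R$, at each Lebesgue point of $t\mapsto b_t\in L^1(B_{R+2})$. The convergence therefore holds $\mu$-a.e., and the claim follows.

\emph{Step 3.} Let $|z|\le\lambda^2$ and $w:=\lambda p_t(x)-z$, so that $|w|\le2\lambda$. By \eqref{O},
\[
\lambda\,(b_t(x+w)-b_t(x))\cdot p_t(x)=(b_t(x+w)-b_t(x))\cdot(w+z)\le2\lambda\rho(2\lambda)+2M\lambda^2.
\]
Averaging in $z$ gives $(c^\lambda-b)\cdot p\le2\rho(2\lambda)+2M\lambda$ on $I\times B_R$. For small $\lambda$ this contradicts \eqref{eq:HB}.
\end{proof}

\subsection{Construction of the admissible maps}

\begin{proposition}[Almost first integrals]\label{prop:integrals}
Let $E,L>0$ with $L(t-s)\le1$. Let $c:[s,t]\times B_{R+1}\to\R^d$ be Lipschitz, with
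\[
(c_r(x)-c_r(y))\cdot(x-y)\le E|x-y|+L|x-y|^2\qquad\text{for }r\in[s,t],\ x,y\in B_{R+1}.
\]
Then there is an admissible map $\Psi$ such that $|\dot\Psi+D\Psi\,c|\le5\sqrt d\,E$ on $[s,t]\times B_R$, except at finitely many times.
\end{proposition}

\begin{proof}
We construct each component $\psi$ of $\Psi$ separately. Let $g$ be the corresponding coordinate function.

\emph{Step 1.} Fix $n\ge2$ and set
\[
h:=\frac{t-s}n,\qquad s_j:=s+jh,\qquad F_j(x):=x-h\,c_{s_j}(x),\qquad\Lambda_j:=(1-1/n)^{j-n}\le4.
\]
Estimating $(F_j(x)-F_j(y))\cdot(x-y)$ from below and using $hL\le1/n$, we get
\begin{equation}\label{eq:expand}
|F_j(x)-F_j(y)|\ge(1-1/n)|x-y|-hE\qquad\text{for }x,y\in B_{R+1}.
\end{equation}
Define $g_n:=g$ and, for $j=n-1,\dots,0$,
\[
g_j(z):=\min_{y\in B_{R+1}}\big\{g_{j+1}(y)+\Lambda_j|z-F_j(y)|\big\},\qquad z\in\R^d.
\]
Each $g_j$ is $\Lambda_j$-Lipschitz. Let $x\in B_{R+1}$. The choice $y=x$ gives $g_j(F_j(x))\le g_{j+1}(x)$. On the other hand, by \eqref{eq:expand}, for every $y\in B_{R+1}$
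\[
g_{j+1}(y)+\Lambda_j|F_j(x)-F_j(y)|\ge g_{j+1}(y)+\Lambda_{j+1}|x-y|-4hE\ge g_{j+1}(x)-4hE.
\]
Therefore
\begin{equation}\label{eq:discrete}
|g_{j+1}(x)-g_j(x-hc_{s_j}(x))|\le4hE\qquad\text{for }x\in B_{R+1}.
\end{equation}

\emph{Step 2.} Take $n$ so large that $h<1$, and let $\psi_j:=g_j*\phi_{\sqrt h}$. In what follows the implicit constants depend on $d$, $E$ and $c$, but not on $n$ or $j$. We have $\psi_n=g$, $|\nabla\psi_j|\le4$ and $|D^2\psi_j|=O(h^{-1/2})$.

Let $x\in B_R$. We write \eqref{eq:discrete} at the point $x-z$, with $|z|\le\sqrt h$, and replace $c_{s_j}(x-z)$ by $c_{s_j}(x)$ at a cost $O(h^{3/2})$. Averaging in $z$ gives
\[
|\psi_{j+1}(x)-\psi_j(x-hc_{s_j}(x))|\le4hE+O(h^{3/2}).
\]
By Taylor's formula,
\[
\Big|\frac{\psi_{j+1}(x)-\psi_j(x)}h+c_{s_j}(x)\cdot\nabla\psi_j(x)\Big|\le4E+O(h^{1/2}).
\]
Moreover \eqref{eq:discrete} implies $|g_{j+1}-g_j|=O(h)$ on $B_{R+1}$, so $|\nabla\psi_{j+1}-\nabla\psi_j|=O(h^{1/2})$ on $B_R$.

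Let $\psi$ be equal to $\psi_j$ at time $s_j$ and affine in time in between. Then $\psi(t,\cdot)=g$, $|\nabla\psi|\le4$ everywhere, and $|\dot\psi+c\cdot\nabla\psi|\le4E+O(h^{1/2})$ on $(s_j,s_{j+1})\times B_R$. For large $n$ the last bound is at most $5E$.
\end{proof}

\section{Existence}\label{sec:existence}

\begin{theorem}[Existence]\label{thm:existence}
Let $b$ be a Borel field that satisfies \eqref{O} with $\rho(r)=r$ and $|b_t|\le a(t)$, and that admits a flow. Let $\bar T\in\Nrm_k(\R^d)$. Then $T_t:=(\Phi_t)_*\bar T$ is a weak solution of \eqref{GTE}, and $\Nbf(T_t)\le\exp(k\|a\|_{L^1})\Nbf(\bar T)$.
\end{theorem}

\begin{proof}
The maps $\Phi_t$ have Lipschitz constant at most $\exp\|a\|_{L^1}$, and $\|\Phi_t-\Phi_s\|_\infty\le|\int_s^ta|$. By Lemma \ref{lem:jac} this gives the mass bound and the weak$^*$ continuity, and the integrability required in Definition \ref{def:sol} follows. It remains to prove \eqref{eq:weak}.

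\emph{Step 1.} Fix $\omega\in\Dscr^k(\R^d)$ and let $\nu:=\|\bar T\|+\|\partial\bar T\|$. For $H$ Lipschitz and $V\in L^1(\nu;\R^d)$ set
\[
\Bcal(H,V):=\int\langle V\wedge\tau_H^{\bar T},d\omega\circ H\rangle\,\dd\|\bar T\|+\int\langle V\wedge\tau_H^{\partial\bar T},\omega\circ H\rangle\,\dd\|\partial\bar T\|.
\]
By Lemma \ref{lem:jac}(2), $\Bcal(H_j,V_j)\to\Bcal(H,V)$ whenever $V_j\to V$ in $L^1(\nu)$ and $H_j\to H$ uniformly with bounded Lipschitz constants. We have the homotopy formula
\begin{equation}\label{eq:homotopy}
\langle T_t-T_s,\omega\rangle=\int_0^1\Bcal\big(\Phi_s+\lambda(\Phi_t-\Phi_s),\,\Phi_t-\Phi_s\big)\,\dd\lambda.
\end{equation}
Indeed, with $\Phi_s,\Phi_t$ replaced by their mollifications it follows from \eqref{eq:cartan}, and the continuity of $\Bcal$ lets us pass to the limit. In particular $t\mapsto\langle T_t,\omega\rangle$ is absolutely continuous.

\emph{Step 2.} The curve $t\mapsto\Phi_t-\id\in L^1(\nu;\R^d)$ is the Bochner integral of $t\mapsto b_t\circ\Phi_t$. Hence, for a.e.\ $s$, we have $(\Phi_t-\Phi_s)/(t-s)\to b_s\circ\Phi_s$ in $L^1(\nu)$ as $t\to s$. Dividing \eqref{eq:homotopy} by $t-s$ we obtain
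\[
\frac{\dd}{\dd s}\langle T_s,\omega\rangle=\Bcal(\Phi_s,b_s\circ\Phi_s)=\langle T_s,i_{b_s}d\omega\rangle+\langle\partial T_s,i_{b_s}\omega\rangle,
\]
where the last equality is Lemma \ref{lem:jac}(3).
\end{proof}

\begin{remark}
The existence of a flow cannot be omitted. On the line, let $b=1$ on $(-\infty,0]$ and $b=-1$ on $(0,\infty)$. By the method of characteristics, a solution starting from $\delta_0$ vanishes on both open half-lines, so it is equal to $\delta_0$ at all times. This is incompatible with \eqref{eq:weak}, since $b(0)\ne0$.
\end{remark}

\section{Uniqueness}\label{sec:uniqueness}

For a weak solution $T$ we write $\Ncal(T):=\int_0^1(1+a(t))\Nbf(T_t)\,\dd t$. The next estimate says that finitely many solutions are approximately transported by one smooth map, whose Lipschitz constant does not depend on them.

\begin{proposition}\label{prop:main}
Let $b$ be a Borel field satisfying \eqref{O}, let $A\ge\|a\|_{L^1}$ and let $\eta>0$. There is $K=K(d,\rho,A,\eta)\ge1$ with the following property. Let $T^1,\dots,T^n$ be weak solutions of arbitrary dimensions, driven by Borel fields $b^1,\dots,b^n$, with $\Ncal(T^i)<\infty$ and $b\in L^1(\mu^{T^i})$. Let $t$ be a time at which all $T^i_t$ are normal. Then there is a smooth $K$-Lipschitz map $\Theta:\R^d\to\R^d$ such that
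\[
\Fbf(T^i_t-\Theta_*T^i_0)\le\eta\big(1+\Ncal(T^i)\big)+K\|b-b^i\|_{L^1(\mu^{T^i})}\qquad\text{for }i=1,\dots,n.
\]
If $\rho(r)=r$, then $K$ can be chosen independently of $\eta$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We take $\int_0^t(1+a)$ as the new time variable and divide all the fields by $1+a$. This preserves \eqref{eq:weak} and the norms $\|b-b^i\|_{L^1(\mu^{T^i})}$. Afterwards the time interval has length at most $1+A$, condition \eqref{O} holds with $a\equiv1$, and the original quantity $\Ncal(T^i)$ equals $\int\Nbf(T^i_r)\,\dd r$. We call a time \emph{good} if all the $T^i$ are normal at that time.

\emph{Step 2.} Let $\ell,\delta>0$ and let $s<s'$ be good times with $s'-s\le\ell/(2\rho(\ell))$. We claim that there is a smooth $4\sqrt d$-Lipschitz map $\Theta'$ such that, for all $i$,
\begin{equation}\label{eq:step}
\Fbf(T^i_{s'}-\Theta'_*T^i_s)\le C_1\rho(\ell)\int_s^{s'}\Nbf(T^i_r)\,\dd r+C_1\int_{[s,s']\times\R^d}|b-b^i|\,\dd\mu^{T^i}+\delta,
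\end{equation}
where $C_1\ge1$ depends only on $d$.

First choose $R$ so that the term $e(R)$ of Lemma \ref{lem:test} is at most $\delta/2$ for every $T^i$. Let $\mu$ be the restriction of $\sum_i\mu^{T^i}$ to $[s,s']\times B_{R+1}$. Proposition \ref{prop:approx} gives a Lipschitz field $c$ satisfying \eqref{eq:c} on this set, with $\|c-b\|_{L^1(\mu)}$ as small as we wish. Proposition \ref{prop:integrals}, with $E=2\rho(\ell)$ and $L=2\rho(\ell)/\ell$, then gives an admissible $\Psi$ such that
\[
|\dot\Psi+D\Psi\,b^i|\le10\sqrt d\,\rho(\ell)+4\sqrt d\,\big(|c-b|+|b-b^i|\big)\qquad\mu\text{-a.e.\ on }[s,s']\times B_R.
\]
By Lemma \ref{lem:test}, the map $\Theta':=\Psi_s$ satisfies \eqref{eq:step}.

\emph{Step 3.} Let $Q:=(4\sqrt d)^d$ and $\eps:=\min\{\eta/C_1,\rho(1)\}$. For $j\ge0$ choose $\ell_j$ with $\rho(\ell_j)=\eps Q^{-j}$, and set $\Delta_j:=\ell_j/(2\rho(\ell_j))$. Then $\ell_j\downarrow0$ and
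\[
\int_{\ell_{j+1}}^{\ell_j}\frac{\dd r}{\rho(r)}\le\frac{\ell_j}{\rho(\ell_{j+1})}=2Q\Delta_j.
\]
Since $\rho$ is Osgood, $\sum_j\Delta_j=\infty$. Let $N$ be the least integer with $\sum_{j<N}\Delta_j\ge2(1+A)$, and put $K:=C_1Q^N$. If $\rho(r)=r$ then $\Delta_j=1/2$, so $N$ and $K$ do not depend on $\eta$.

Good times are dense. We can therefore choose good times $t=t_0>t_1>\dots>t_m=0$ with $t_j-t_{j+1}\le\Delta_j$, and with $t_j-t_{j+1}\ge\Delta_j/2$ except possibly at the last step. Then $m\le N$. Let $\Theta_j$ be the map of Step 2 for the interval $[t_{j+1},t_j]$, with $\ell=\ell_j$ and $\delta=\eta/(NQ^N)$. The map $\Theta:=\Theta_0\circ\dots\circ\Theta_{m-1}$ is $K$-Lipschitz, and
\[
T^i_t-\Theta_*T^i_0=\sum_{j=0}^{m-1}(\Theta_0\circ\dots\circ\Theta_{j-1})_*\big(T^i_{t_j}-(\Theta_j)_*T^i_{t_{j+1}}\big).
\]
By \eqref{eq:flatpush}, the flat norm of the $j$-th term is at most $Q^j$ times the right-hand side of \eqref{eq:step}. Since $C_1Q^j\rho(\ell_j)\le\eta$, summing over $j$ concludes the proof.
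\end{proof}

\begin{theorem}[Uniqueness and stability]\label{thm:uniqueness}
Let $b$ be a Borel field satisfying \eqref{O} and let $\bar T\in\Nrm_k(\R^d)$.
\begin{enumerate}
\item There is at most one weak solution with $T_0=\bar T$ and $\Ncal(T)<\infty$. If $\rho(r)=r$, the condition $\Ncal(T)<\infty$ can be dropped.
\item Let $T$ and $T'$ be $k$-dimensional weak solutions driven by $b$ and by an arbitrary Borel field $b'$, respectively. Then for all $\eta>0$ and $t\in[0,1]$, with $K$ as in Proposition \ref{prop:main},
\[
\Fbf(T_t-T'_t)\le\eta\big(2+\Ncal(T)+\Ncal(T')\big)+K^d\,\Fbf(T_0-T_0')+K\|b-b'\|_{L^1(\mu^{T'})}.
\]
\item Assume that $b$ admits a flow. Let $T$ be a weak solution with $T_0=\bar T$ and $\Ncal(T)<\infty$, and let $T_t$ be normal. Then there are smooth Lipschitz maps $\Theta^j$ such that $\Theta^j\to\Phi_t$ locally uniformly and $\Fbf(T_t-\Theta^j_*\bar T)\to0$.
\end{enumerate}
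\end{theorem}

\begin{proof}
We start from (2), where we may assume that the right-hand side is finite. For a.e.\ $t$ the inequality follows from Proposition \ref{prop:main}, applied to $T$ and $T'$, and from \eqref{eq:flatpush}. It extends to every $t$ because $\Fbf$ is weakly$^*$ lower semicontinuous.

Taking $b'=b$ and letting $\eta\to0$ gives the first part of (1). Now let $\rho(r)=r$, and let $T,T'$ be any two weak solutions starting from $\bar T$. The field $b\one_{\{a\le M\}}$ satisfies \eqref{O} with the bounded coefficient $a\one_{\{a\le M\}}$, and for this coefficient $\Ncal(T)$ and $\Ncal(T')$ are finite. We apply Proposition \ref{prop:main} to this field, with $b^1=b^2=b$ and $A=\|a\|_{L^1}$. The constant $K$ depends on neither $\eta$ nor $M$. Letting $\eta\to0$ we get, for a.e.\ $t$,
\[
\Fbf(T_t-T'_t)\le K\int_{\{a>M\}\times\R^d}|b|\,\dd(\mu^T+\mu^{T'}).
\]
The right-hand side tends to $0$ as $M\to\infty$, and (1) follows by continuity in time.

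For (3), let $K_j$ be the constant corresponding to $\eta=1/j$, and let $X_j$ be a finite $1/(jK_j)$-dense subset of $B_j$. For $x\in X_j$ the family $s\mapsto\delta_{\Phi_s(x)}$ is a $0$-dimensional weak solution with $\Ncal\le1+A$. We apply Proposition \ref{prop:main} to $T$ together with all these solutions. We obtain a $K_j$-Lipschitz map $\Theta^j$ with $\Fbf(T_t-\Theta^j_*\bar T)\le(1+\Ncal(T))/j$ and
\[
\min\{2,|\Phi_t(x)-\Theta^j(x)|\}=\Fbf(\delta_{\Phi_t(x)}-\delta_{\Theta^j(x)})\le(2+A)/j\qquad\text{for }x\in X_j.
\]
By the choice of $X_j$ and the uniform continuity of $\Phi_t$, we conclude that $\sup_{B_j}|\Theta^j-\Phi_t|\to0$.
\end{proof}

Theorems A and B follow from Theorems \ref{thm:existence} and \ref{thm:uniqueness}. For $k=0$, point (3) gives $T_t=(\Phi_t)_\#\bar T$. For every $k$ it gives $\supp T_t\subset\Phi_t(\supp\bar T)$ when $\bar T$ has compact support.

\section{On non-uniqueness for continuous fields with a unique flow}\label{sec:nonuniq}

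\begin{theorem}[Non-uniqueness]\label{thm:nonuniqueness}
Let $\rho$ be a concave modulus that is not Osgood, and let $d\ge1$. There is a bounded continuous field $b:[0,1]\times\R^d\to\R^d$ such that:
\begin{enumerate}
\item $|b_t(x)-b_t(y)|\le\rho(|x-y|)$ for all $t,x,y$;
\item exactly one integral curve passes through each point of $[0,1]\times\R^d$, so that $b$ has a flow of homeomorphisms;
\item for each $0\le k\le d$ there is a $k$-dimensional weak solution with $\sup_t\Nbf(T_t)<\infty$, $T_0=0$ and $T_1\ne0$.
\end{enumerate}
\end{theorem}

We work on the line and make the indicator function of an interval disappear; at the end we reverse time. The interval is cut into five pieces. One piece at a time is squeezed, half of its height is removed by a smaller copy of the whole construction, and the squeezing is undone. Removing only half of the height keeps the total variation bounded. The order in which the pieces are treated prevents integral curves from branching.

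\begin{proof}
\emph{Step 1: the squeezing fields.} Let $G(r):=\int_0^r\dd s/\rho(s)$, which is finite. Set $h_n:=20^{-n}$ and $\theta_n:=h_n/40$, so that
\[
h_n=10\,(2\theta_n+h_{n+1}).
\]
Choose $w_n>0$ with $w_{n+1}\le w_n/10$ and $G(w_n)\le\theta_n/2$. There is a nonincreasing function $r_n\in C^1([0,\theta_n])$ with
\[
r_n(0)=w_n/5,\qquad r_n(\theta_n)=w_{n+1},\qquad r_n'(0)=r_n'(\theta_n)=0,\qquad|r_n'|\le\rho(r_n).
\]
Indeed, the last condition says that $G\circ r_n$ is $1$-Lipschitz, and this function has to decrease by less than $\theta_n/2$.

For $i=1,\dots,5$ let $z_i:=(i-1)w_n/4$. Let $J_{n,i}(s)$ be the image of $[0,w_n]$ under the homothety with centre $z_i$ and ratio $r_n(s)/w_n$. In particular
\[
J_{n,i}:=J_{n,i}(0)=[(i-1)w_n/5,\ iw_n/5].
\]
Let $q_{n,i}(s,\cdot)$ be the continuous function that equals $(x-z_i)r_n'(s)/r_n(s)$ on $J_{n,i}(s)$, vanishes outside $(0,w_n)$, and is affine on the remaining intervals. On those intervals its slope is $|r_n'|/(w_n-r_n)\le|r_n'|/r_n$, and its total oscillation is $|r_n'|$. Since $\rho$ is concave and nondecreasing,
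\begin{equation}\label{eq:q}
|q_{n,i}(s,x)-q_{n,i}(s,y)|\le\rho(r_n)\min\{1,|x-y|/r_n\}\le\rho(|x-y|),\qquad|q_{n,i}|\le\rho(w_n).
\end{equation}
The field $q_{n,i}$ is continuous, is Lipschitz in $x$ uniformly in $s$, and vanishes for $s=0$ and $s=\theta_n$. Its flow $X_{n,i}(s)$ fixes the points outside $(0,w_n)$ and maps $J_{n,i}$ affinely onto $J_{n,i}(s)$.

\emph{Step 2: the field $\beta$.} We define recursively a field $\beta$ on $[0,1]\times\R$, together with closed rectangles $I\times S$ that we call \emph{blocks}. A block of generation $n$ has $|I|=h_n$ and $|S|=w_n$. The only block of generation $0$ is $[0,1]\times[0,w_0]$.

Given a block of generation $n$, translate space so that $S=[0,w_n]$. Divide $I$ into ten equal \emph{slots}, and label them in chronological order by
\begin{equation}\label{eq:order}
(1,3,5),\quad(2,4),\quad(1,3,5),\quad(2,4).
\end{equation}
A slot with label $i$ consists of three \emph{phases}, of lengths $\theta_n$, $h_{n+1}$ and $\theta_n$. Let $s$ denote the time elapsed since the start of a phase. In the first phase we set $\beta=q_{n,i}(s,\cdot)$, and in the third $\beta=-q_{n,i}(\theta_n-s,\cdot)$. The product of the middle phase with $J_{n,i}(\theta_n)$ is declared a block of generation $n+1$.

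The $10^n$ blocks of generation $n$ have disjoint time intervals, whose union $Z_n$ has measure $2^{-n}$. The recursion defines $\beta_t$ for $t$ outside the compact null set $Z:=\bigcap_nZ_n$, and we set $\beta_t=0$ for $t\in Z$. The endpoints of the time interval of a block do not belong to $Z$.

Let $\beta^N$ be equal to $0$ for $t\in Z_N$ and to $\beta$ otherwise. It is continuous, and Lipschitz in $x$ uniformly in $t$. By \eqref{eq:q} we have $|\beta-\beta^N|\le\rho(w_N)$. Hence $\beta$ is continuous and bounded, and each $\beta_t$ has modulus $\rho$. By construction,
\begin{equation}\label{eq:support}
\text{if $I\times S$ is a block and $t\in I$, then $\beta_t=0$ outside the interior of $S$.}
\end{equation}

\emph{Step 3: integral curves are not displaced by a block.} By Peano's theorem, integral curves of $\beta$ exist through every point and extend to $[0,1]$. Let $I\times S$ be a block. By \eqref{eq:support}, during $I$ an integral curve either remains in $S$ or is constant and outside $S$. Let $\delta_n$ be the supremum of
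\[
|\gamma(\max I)-\gamma(\min I)|/w_n
\]
over all integral curves $\gamma$ and all blocks of generation $n$. Then $\delta_n\le1$.

Consider a slot with label $i$ in a block of generation $n$. A curve that starts the slot outside $J_{n,i}$ is constant in the middle phase, so it ends the slot where it started. A curve that starts the slot in $J_{n,i}$ also ends it in $J_{n,i}$. Since the squeezing is affine there, such a curve is displaced by at most $\delta_{n+1}w_n/5$.

Within each of the four groups in \eqref{eq:order} the closed intervals $J_{n,i}$ are pairwise disjoint. A given curve is therefore displaced by at most one slot of each group, and $\delta_n\le\frac45\delta_{n+1}$. Iterating, we find $\delta_n=0$ for all $n$. In particular, every curve ends every slot where it started it.

\emph{Step 4: integral curves are unique.} By Step 3, if we make an integral curve of $\beta$ constant on each component of $Z_N$, we obtain an integral curve of $\beta^N$. Hence two integral curves that agree at a time outside $Z$ agree outside $Z_N$ for all large $N$. By continuity they coincide.

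Suppose now that $\gamma_1(t_0)=\gamma_2(t_0)$ with $t_0\in Z$. Let $I_n\times S_n$ be the block of generation $n$ with $t_0\in I_n$. If $\gamma_1(t_0)\notin S_n$ for some $n$, both curves are constant on $I_n$, and so they agree at $\min I_n\notin Z$. Otherwise both remain in $S_n$ during $I_n$, for every $n$. Then
\[
D_n:=|\gamma_1(\min I_n)-\gamma_2(\min I_n)|/w_n\le1.
\]
By Step 3, the curves start the slot containing $I_{n+1}$ at the positions they had at time $\min I_n$. The first phase of that slot multiplies their distance by $5w_{n+1}/w_n$, so $D_{n+1}=5D_n$. This forces $D_0=0$, and the curves agree at time $0\notin Z$. In both cases $\gamma_1=\gamma_2$.

\emph{Step 5: a solution that disappears.} For a $1$-current $v_te_1\Lscr^1$ on the line, with $v_t\in BV(\R)$, equation \eqref{eq:weak} with field $\beta$ reads
\begin{equation}\label{eq:1d}
\int(v_t-v_0)\varphi\,\dd x+\int_0^t\!\!\int\beta_r\varphi\,\dd Dv_r\,\dd r=0\qquad\text{for }\varphi\in C_c^\infty(\R).
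\end{equation}
The indicator function of an interval whose endpoints move along integral curves is a solution. We identify functions that agree for a.e.\ $x$.

Fix $N$. For each block $B=I\times S$ of generation $n\le N$ we define, by downward induction on $n$, a function $v^N_B:I\times\R\to[0,1]$. It will vanish outside $B$, equal $\one_S$ at the initial time, and equal $0$ at the final time. If $n=N$, we interpolate linearly in time between $\one_S$ and $0$. If $n<N$, let $i_1,\dots,i_{10}$ be the labels \eqref{eq:order} and put
\[
\sigma_j:=\one_S-\frac12\sum_{l=1}^j\one_{J_{n,i_l}},\qquad j=0,\dots,10.
\]
Each label occurs twice, so $0\le\sigma_j\le1$ and $\sigma_{10}=0$. Consider the $j$-th slot. Let $X=X_{n,i_j}$, and let $B'=I'\times S'$ be the block of generation $n+1$ in this slot. In the three phases we define $v_B^N$ to be, respectively,
\[
\sigma_{j-1}\circ X(s)^{-1},\qquad\sigma_j\circ X(\theta_n)^{-1}+\tfrac12v^N_{B'},\qquad\sigma_j\circ X(\theta_n-s)^{-1}.
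\]
These expressions take values in $[0,1]$ and match at the junctions. Each $\sigma_j$ has total variation at most $6$. By induction, $v^N_B$ has total variation at most $12$ at each time.

Let $v^N$ be the function associated with the block of generation $0$. The first and third expressions above are solutions during their phases. So is the first summand of the second one: its jumps lie outside the interior of $S'$, where $\beta$ vanishes by \eqref{eq:support}. For the same reason $\beta_t\,D\one_S=0$ during each block $I\times S$ of generation $N$. The only error thus comes from the linear interpolation in the $10^N$ blocks of generation $N$, each of which carries the factor $2^{-N}$. For $v^N$, the left-hand side of \eqref{eq:1d} is therefore bounded in absolute value by
\[
10^N2^{-N}w_N\|\varphi\|_\infty\le2^{-N}w_0\|\varphi\|_\infty.
\]

Since $|v^{N+1}-v^N|\le2^{-N}$, the functions $v^N$ converge uniformly to some $v$. For every $t$ we have $|Dv_t|(\R)\le12$ and $Dv^N_t\to Dv_t$ weakly$^*$ as measures. As $\beta$ is continuous and bounded, dominated convergence shows that $v$ satisfies \eqref{eq:1d}. Moreover $0\le v_t\le\one_{[0,w_0]}$, $v_0=\one_{[0,w_0]}$ and $v_1=0$.

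\emph{Step 6: conclusion.} Define $b_t(x):=-\beta_{1-t}(x_1)e_1$. Properties (1) and (2) follow from Steps 2 and 4. Let $U_t:=v_{1-t}e_1\Lscr^1$. For $1\le k\le d$, let $P:=\bbb{[0,1]^{k-1}\times\{0\}}$, a $(k-1)$-current in $\R^{d-1}$, and set $T_t:=U_t\times P$. Since $b$ is parallel to $e_1$, we have $b_t\wedge T_t=0$ and $b_t\wedge\partial T_t=(b_t\wedge\partial U_t)\times P$. So \eqref{eq:weak} follows from \eqref{eq:1d}, and (3) holds. For $k=0$ we take the boundary of the solution constructed for $k=1$.
\end{proof}

\begin{remark}
For $d=1$ and $k=0$ the field cannot be taken autonomous, by \cite{BG}. In the plane it can. Let $b$ and $(\mu_s)_s$ be the field and the solution above for $d=1$ and $k=0$, extended by zero for $s\notin[0,1]$. The field $(b_{x_2}(x_1),1)$ is continuous and has unique integral curves. Let $\chi$ be smooth, positive on $(-1,0)$ and zero elsewhere. Then $\chi(x_2-t)\,\mu_{x_2}(\dd x_1)\,\dd x_2$, for $t\in[0,1]$, is a nonzero solution of the continuity equation with bounded mass and zero initial datum.
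\end{remark}

\section{On non-existence for non-Lipschitz fields}\label{sec:nonex}

We finally show that Theorem A cannot be complemented by an existence statement for any concave modulus other than the Lipschitz ones.

\begin{theorem}[Non-existence]\label{thm:nonexistence}
Let $\rho$ be a concave modulus with $\rho(r)/r\to\infty$ as $r\to0$. Let $d\ge2$ and $1\le k\le d$. There are a bounded function $f$ with modulus $\rho$ and a current $\bar T\in\Nrm_k(\R^d)$ such that \eqref{GTE} with $b(x)=f(x_2)e_1$ has no weak solution starting from $\bar T$.
\end{theorem}

\begin{proof}
For $n\ge1$ choose $r_n\le2^{-n-3}$ with $4^nr_n\le\rho(r_n)\le1/4$. Cover at least half of $[2^{-n-1},2^{-n}]$ by adjacent subintervals of length $2r_n$, and place on each a symmetric tent function of height $\rho(r_n)$. By concavity each tent has modulus $\rho$, and hence so does their supremum $f:\R\to[0,1/4]$. The variation of $f$ on $(0,1)$ is infinite.

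For $k\le d-1$ let $\bar T:=\partial\bbb{[0,1]^{k+1}\times\{0\}}$, and for $k=d$ let $\bar T:=\bbb{[0,1]^d}$. The second case reduces to the first by taking boundaries, so we assume $k\le d-1$.

Suppose that $T$ is a weak solution starting from $\bar T$, and fix $t>0$ with $T_t$ normal. Put $\xi:=dx_2\wedge\dots\wedge dx_{k+1}$. Given $g\in C_c^\infty(\R^d)$, we use \eqref{eq:weak2} with
\[
\alpha_r:=g\big(x+(t-r)(f*\phi_\sigma)(x_2)e_1\big)\,\xi.
\]
We have $i_b\alpha_r=0$ and $|\partial_r\alpha_r+i_bd\alpha_r|\le\|f-f*\phi_\sigma\|_\infty\|\partial_1g\|_\infty$. Letting $\sigma\to0$ gives
\begin{equation}\label{eq:shear}
\langle T_t,g\,\xi\rangle=\big\langle\bar T,g(x+tf(x_2)e_1)\,\xi\big\rangle.
\end{equation}
This identity extends to bounded continuous $g$.

Fix $\zeta\in C_c^\infty((-1/2,1/2))$ with $\zeta(s)=s$ on $[0,1/4]$, and let $\varphi\in C_c^\infty((0,1))$. Put $\xi':=dx_3\wedge\dots\wedge dx_{k+1}$, with $\xi'=1$ if $k=1$. Then
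\[
\zeta(x_1)\varphi'(x_2)\,\xi=d\big(\zeta(x_1)\varphi(x_2)\,\xi'\big)-\zeta'(x_1)\varphi(x_2)\,dx_1\wedge\xi'.
\]
We take $g=\zeta(x_1)\varphi'(x_2)$ in \eqref{eq:shear}. Only the face $\{x_1=0\}$ of the cube contributes to the right-hand side, and we obtain
\[
t\,\Big|\int_0^1f\varphi'\,\dd x_2\Big|=|\langle T_t,g\,\xi\rangle|\le\|\zeta\|_{C^1}\,\Nbf(T_t)\,\|\varphi\|_\infty.
\]
Hence the continuous function $f$ has finite variation on $(0,1)$, a contradiction.
\end{proof}

\end{document}
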